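\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Flex}{\operatorname{Flex}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The flex polynomial of a hypersurface]{A short proof and a closed formula for the flex polynomial of a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bus\'e, D'Andrea, Sombra and Weimann proved that the flex locus of a projective hypersurface is cut out by one polynomial, characterized by a congruence involving a resultant. We give a closed formula for this polynomial, and prove their theorem by checking it with Euler's identity. We also give a short proof of their results on the flex scheme and the flex lines of a generic hypersurface.
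\end{abstract}
\maketitle

\section{Introduction}

The flexes of a hypersurface are the points where some line meets it with unusually high multiplicity. On a plane curve of degree $d$ they are cut out by the Hessian, of degree $3d-6$. On a surface in $\P^3$, Salmon found that they are cut out by a polynomial of degree $11d-24$ \cite[Article 588]{Sal}, which is now a standard tool in incidence geometry \cite{GK,Kol}. Bus\'e, D'Andrea, Sombra and Weimann extended these facts to every dimension \cite{BDSW}. The purpose of this note is to give simpler proofs of their two main theorems.

Let $K$ be an algebraically closed field of characteristic zero and let $n\ge2$. Let $V\subset\P^n$ be a hypersurface, defined by a squarefree form $f$ of degree $d\ge1$ in the variables $x=(x_0,\dots,x_n)$. The \emph{order of contact} with $V$, at a point $p\in V$, of the line joining $p$ to another point $q$ is the order of vanishing of $f(p+tq)$ at $t=0$. When it is at least $n+1$, the line is a \emph{flex line} at $p$, and $p$ is a \emph{flex point}. Define the polars $f_k$ by
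\[
f(x+ty)=\sum_{k\ge0}f_k(x,y)\,\frac{t^k}{k!},
\]
so that $f_k$ has bidegree $(d-k,k)$ and is zero for $k>d$. With further variables $u=(u_0,\dots,u_n)$ and $\pair uy=\sum_iu_iy_i$, put
\[
R(x,u)=\Res^y\bigl(f_1(x,y),\dots,f_n(x,y),\pair uy\bigr),
\]
the resultant being taken with respect to $y$. Finally, put
\[
N=n!,\qquad \delta=d\sum_{k=1}^n\frac{n!}{k}-(n+1)!,\qquad
\Omega=\sum_{i=0}^n\frac{\partial^2}{\partial x_i\,\partial u_i}.
\]
We regard the zero polynomial as homogeneous of every degree.

The first statement is \cite[Theorem 1.1]{BDSW}, with the addition of formula \eqref{eq:formula}.

\begin{theorem}\label{thm:equation}
There is a homogeneous polynomial $\rho_V\in K[x]$ of degree $\delta$ whose zeros on $V$ are exactly the flex points, and such that
\begin{equation}\label{eq:congruence}
\Res^y\bigl(f_1(x,y),\dots,f_n(x,y),\ell(y)\bigr)\equiv\ell(x)^{N}\rho_V \pmod f
\end{equation}
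for every linear form $\ell$. These congruences determine $\rho_V$ modulo $f$. If $d<n$ one can take $\rho_V=0$, and if $d\ge n$ one can take
\begin{equation}\label{eq:formula}
\rho_V=\frac fC\;\Omega^{N}\Bigl(\frac Rf\Bigr),
\qquad\text{where } C=\prod_{m=1}^{N}m\,(m+n+\delta-d).
\end{equation}
\end{theorem}

The idea is the following. On $V$, the form $R$ is visibly a multiple of $\pair ux^N$, and the difficulty is to show that the multiplier is a polynomial in $x$. By Euler's identity, $\Omega^N$ removes a factor $\pair ux^N$. One cannot differentiate a congruence modulo $f$, but one can differentiate a pole along $f$. So we divide by $f$, apply $\Omega^N$, and multiply by $f$ again.

Formula \eqref{eq:formula} involves no choices, and for plane curves it returns a constant multiple of the Hessian. It thus provides a canonical representative of $\rho_V$ in closed form, a problem raised in \cite[\S3]{BDSW}.

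The \emph{flex scheme} $\Flex(V)$ is the subscheme of $\P^n$ defined by $f$ and $\rho_V$. Landsberg proved that an irreducible hypersurface consisting of flex points is ruled \cite[Theorem 3]{Lan}. Hence $\rho_V$ can vanish identically only on ruled components of $V$, and B\'ezout's theorem gives, as in \cite{BDSW}, the following consequence. It is not used below.

\begin{corollary}
If no component of $V$ is ruled, then $\Flex(V)$ is a complete intersection of degree $d\delta$.
\end{corollary}

The second statement is \cite[Theorem 1.4]{BDSW}.

\begin{theorem}\label{thm:generic}
Let $V$ be a generic hypersurface of degree $d\ge n$.
\begin{enumerate}
\item\label{it:reduced} The scheme $\Flex(V)$ is reduced and of pure dimension $n-2$. It is nonempty unless $V$ is a conic.
\item\label{it:line} At a generic flex point there is exactly one flex line. This line lies in $V$ if $d=n$, and has order of contact exactly $n+1$ if $d>n$.
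\end{enumerate}
\end{theorem}

The use of the polars and of their resultant comes from Salmon and from \cite{BDSW}. There, Theorem \ref{thm:equation} is obtained from the Poisson formula, a computation of intersection multiplicities, and the Koszul syzygies of a regular sequence. Bus\'e and Dedieu treat surfaces, also by elimination, in \cite[\S4.1]{BD}. Our proof uses none of these three tools, and requires only the degrees of the resultant and the criterion for its vanishing. The operator $\Omega$ is the classical contraction operator of invariant theory, and Lemma \ref{lem:euler} is a familiar computation with it. We have not seen it applied to $R/f$ before.

Theorem \ref{thm:generic} is proved in \cite{BDSW} by showing that a universal flex ideal is prime, and that an incidence variety maps birationally onto its zero set. Bertone and Weimann \cite{BW} extend the statement on flex lines to higher orders of contact. Following \cite[Chapter 11]{EH}, they also compute the degree of the generic flex locus with Chern classes, a method which does not produce \eqref{eq:congruence}. Both papers use the fact that the Taylor components of a generic form at a coordinate point are independent generic forms. We use it too, but at all points at once, by translating as in Kleiman's transversality theorem \cite{Kle}. What remains is the irreducibility of the resultant and a count of linear conditions.

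Section \ref{sec:res} lists the facts about resultants that we need. Theorem \ref{thm:equation} is proved in Section \ref{sec:equation}, and the two parts of Theorem \ref{thm:generic} in Sections \ref{sec:scheme} and \ref{sec:lines}. No result of \cite{BDSW} is assumed.

\section{Background on resultants}\label{sec:res}

The resultant of $r\ge2$ forms $G_1,\dots,G_r$ in $r$ variables, of positive degrees $d_1,\dots,d_r$, is a polynomial in their coefficients with the following standard properties; see \cite[Chapter 3]{CLO}, \cite[Chapter 13]{GKZ} or \cite{Jou}.
\begin{itemize}
\item[(R1)] It vanishes if and only if the forms have a common zero in $\P^{r-1}$.
\item[(R2)] It is homogeneous of degree $\prod_{j\ne i}d_j$ in the coefficients of $G_i$.
\item[(R3)] It is irreducible over $K$.
\end{itemize}
For forms $G_1,\dots,G_n$ in $y_0,\dots,y_n$, these properties imply that
\begin{equation}\label{eq:descent}
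\Res(G_1,\dots,G_n,y_i)=\gamma\,\Res\bigl(G_1|_{y_i=0},\dots,G_n|_{y_i=0}\bigr)
\end{equation}
with a constant $\gamma\neq0$. Indeed, the two resultants have the same zeros and the same degree, and the second is irreducible. Property (R3) and formula \eqref{eq:descent} are needed only for Theorem \ref{thm:generic}.

\section{The flex polynomial}\label{sec:equation}

By (R2), the polynomial $R$ is homogeneous of degree $N$ in $u$, and homogeneous in $x$ of degree
\begin{equation}\label{eq:degree}
\sum_{k=1}^n(d-k)\frac Nk=\delta+N.
\end{equation}
We write $\widehat V$ for the set of nonzero vectors $p\in K^{n+1}$ with $f(p)=0$, and use the same letter for a vector and for the point it represents.

\begin{lemma}\label{lem:point}
For each $p\in\widehat V$ there is a scalar $c(p)$ such that
\[
R(p,u)=c(p)\,\pair up^N,
\]
and $c(p)=0$ if and only if $p$ is a flex point.
\end{lemma}

\begin{proof}
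The common zeros of $f_1(p,y),\dots,f_n(p,y)$ in $\P^n$ are the points $q$ such that $t^{n+1}$ divides $f(p+tq)$. They form the union of $p$ and of the flex lines at $p$. By (R1), $R(p,u)=0$ if and only if $\pair uy$ vanishes somewhere on this union.

If there is a flex line, it meets every hyperplane, so $R(p,u)$ is identically zero. If there is none, then $R(p,u)$ is a form of degree $N$ in $u$ with the same zeros as $\pair up$, so it is a nonzero multiple of $\pair up^N$.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $d\ge n$. Then $C\ne0$, and every homogeneous rational function $h\in K(x)$ of degree $\delta-d$ satisfies
\[
\Omega^N\bigl(h\,\pair ux^N\bigr)=C\,h.
\]
\end{lemma}

\begin{proof}
For $m\ge1$, Euler's identity in the variables $x$ gives
\[
\Omega\bigl(h\pair ux^m\bigr)=m\sum_{i=0}^n\frac{\partial}{\partial x_i}\bigl(x_i\,h\pair ux^{m-1}\bigr)
=m\,(m+n+\delta-d)\,h\pair ux^{m-1}.
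\]
Applying this for $m=N,\dots,1$ yields the formula. The sum in \eqref{eq:degree} is at least its first term, so $\delta\ge(d-2)N\ge d-2\ge d-n$. Hence every factor of $C$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equation}]
It is enough to find a form $\rho_V$ of degree $\delta$ that agrees with $c$ on $\widehat V$. Indeed, since $f$ is squarefree, a polynomial is divisible by $f$ if and only if it vanishes on $\widehat V$. So by Lemma \ref{lem:point} the congruences \eqref{eq:congruence} say precisely that $\rho_V=c$ on $\widehat V$. This condition determines $\rho_V$ modulo $f$, and makes its zeros on $V$ the flex points.

If $d<n$, then $f_n=0$, so $R=0$ and $\rho_V=0$ works. Let $d\ge n$ and define $\rho_V$ by \eqref{eq:formula}. By the degrees of $R$, it is a rational function of $x$ alone, homogeneous of degree $\delta$.

Fix an index $i$, and let $R_i(x)$ be the coefficient of $u_i^N$ in $R$. By Lemma \ref{lem:point}, $R_i(p)=c(p)\,p_i^N$ for $p\in\widehat V$. Therefore $x_i^NR-R_i\pair ux^N$ vanishes on $\widehat V$ for all $u$, and so it equals $fS_i$ for some $S_i\in K[x,u]$. In other words,
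\[
\frac Rf=\frac{R_i}{x_i^Nf}\,\pair ux^N+\frac{S_i}{x_i^N}.
\]
Apply $\Omega^N$, using Lemma \ref{lem:euler} for the first summand, and multiply by $f/C$:
\begin{equation}\label{eq:local}
\rho_V=\frac{R_i}{x_i^N}+\frac fC\,\Omega^N\Bigl(\frac{S_i}{x_i^N}\Bigr).
\end{equation}
Thus the denominator of $\rho_V$ is a power of $x_i$. This holds both for $i=0$ and for $i=1$, so $\rho_V$ is a polynomial. Given $p\in\widehat V$, choose $i$ with $p_i\neq0$. Then \eqref{eq:local} gives $\rho_V(p)=R_i(p)/p_i^N=c(p)$, as required.
\end{proof}

\begin{example}
Let $n=2$ and $d\ge2$. Write $H$ for the Hessian matrix of $f$ and $A$ for its adjugate. Here $R$ is the value of the quadratic form $H$ at the cross product of $\nabla f=Hx/(d-1)$ and $u$, which gives
\[
(d-1)^2R=-\det(H)\,\pair ux^2+d(d-1)\,f\cdot u^{T}\!Au.
\]
The rows of $A$ have zero divergence, so $\Omega(u^T\!Au)=0$. Hence \eqref{eq:formula} gives $\rho_V=-\det(H)/(d-1)^2$, as an equality of polynomials and not only modulo $f$.
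\end{example}

\begin{remark}
The polynomial \eqref{eq:formula} is a covariant of $f$. It is equivariant under $\mathrm{SL}_{n+1}$, acting dually on $x$ and $u$, because $\Omega$ and the resultant are invariant. To see that it is polynomial in the coefficients, apply the theorem to the form $F$ with indeterminate coefficients $a$, over an algebraic closure of $K(a)$. The result lies in $K[a,x][1/F]$ and is polynomial in $x$, so it lies in $K[a,x]$ by Gauss's lemma.
\end{remark}

\begin{remark}
The conventions of \cite{BDSW} also allow $n=1$, but this case has to be excluded. There $C=0$, and \eqref{eq:congruence} has no solution. Both of its sides have degree $d-1$, so it would be an equality. This would give $\partial f/\partial x_0=x_1\rho_V$ and $\partial f/\partial x_1=-x_0\rho_V$, and then $f=0$ by Euler's identity.
\end{remark}

\section{The flex scheme of a generic hypersurface}\label{sec:scheme}

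From now on $d\ge n$. We work in the chart $\A^n=\{x_0\ne0\}$. The other $n$ standard charts are treated in the same way, and a generic $f$ is squarefree and satisfies the conclusions in all of them at once.

Let $E$ be the vector space of polynomials of degree at most $d$ in $z=(z_1,\dots,z_n)$. We identify a form $f$ of degree $d$ with $f(1,z)\in E$, and write $g_0,\dots,g_d$ for the homogeneous components of an element $g\in E$. Consider the translation map
\[
\tau\colon E\times\A^n\longrightarrow E,\qquad \tau(f,p)=f(1,p+z).
\]
For a closed subscheme $X\subset E$, let $X_f\subset\A^n$ be its inverse image under $p\mapsto\tau(f,p)$.

\begin{lemma}\label{lem:translate}
Let $X\subset E$ be a reduced closed subscheme of codimension at least $r$. For generic $f$, the scheme $X_f$ is reduced and has dimension at most $n-r$. In particular, it is empty if $r>n$.
\end{lemma}

\begin{proof}
The map $(f,p)\mapsto(\tau(f,p),p)$ is an automorphism of $E\times\A^n$, with inverse given by translation by $-p$. So $\tau^{-1}(X)\simeq X\times\A^n$ is reduced, of dimension at most $\dim E+n-r$. The schemes $X_f$ are the fibers of the projection $\tau^{-1}(X)\to E$, and the bound follows from the theorem on the dimension of fibers.

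The fiber over the generic point of $E$ is reduced, being obtained by localization, and hence geometrically reduced, since the characteristic is zero. Having a geometrically reduced fiber is a constructible condition on the base \cite[Th\'eor\`eme 9.7.7]{EGA}, so it holds on a dense open subset of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}\eqref{it:reduced}]
Let $W\subset E$ be the subscheme defined by
\[
g_0=0,\qquad \Res(g_1,\dots,g_n)=0.
\]
The first equation is a coordinate of $E$ and, by (R3), the second is an irreducible polynomial in the other coordinates. So $W$ is reduced of codimension $2$.

For $g=\tau(f,p)$ we have $f_k\bigl((1,p),(0,z)\bigr)=k!\,g_k(z)$. Take $\ell=x_0$ in \eqref{eq:congruence} and use \eqref{eq:descent}. We find that, as polynomials in $p$ and modulo $f(1,p)=g_0$, the polynomial $\rho_V(1,p)$ is a nonzero constant times $\Res(g_1,\dots,g_n)$. Hence $\Flex(V)\cap\A^n=W_f$ as schemes.

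By Lemma \ref{lem:translate}, $\Flex(V)$ is therefore reduced and of dimension at most $n-2$ for generic $f$. Since it is defined by two equations in $\P^n$, each of its components has dimension at least $n-2$. It is nonempty when $\delta>0$, and the bound $\delta\ge(d-2)N$ ensures this unless $d=n=2$.
\end{proof}

\section{Generic flex lines}\label{sec:lines}

\begin{proof}[Proof of Theorem \ref{thm:generic}\eqref{it:line}]
Let $p\in V\cap\A^n$ and $g=\tau(f,p)$. The line through $p$ with direction $q\in\P^{n-1}$ satisfies
\begin{equation}\label{eq:taylor}
f(1,p+tq)=g_1(q)\,t+\dots+g_d(q)\,t^d.
\end{equation}
So the flex lines at $p$ correspond to the common zeros of $g_1,\dots,g_n$ in $\P^{n-1}$. Let $B\subset E$ be the closure of the set of polynomials $g$ with $g_0=0$ that satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $g_1,\dots,g_n$ have two distinct common zeros $q,q'\in\P^{n-1}$;
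\item[(b)] $d>n$, and $g_1,\dots,g_{n+1}$ have a common zero $q\in\P^{n-1}$.
\end{itemize}
Counting the equation $g_0=0$, case (a) imposes $2n+1$ independent linear conditions on $g$ for each pair $(q,q')$, and these pairs depend on $2n-2$ parameters. Case (b) imposes $n+2$ independent linear conditions for each $q$, and $q$ depends on $n-1$ parameters. Hence $B$ has codimension at least $3$.

By Lemma \ref{lem:translate}, $\dim B_f\le n-3$ for generic $f$. As $\Flex(V)$ has pure dimension $n-2$, the flex points of $\A^n$ outside $B_f$ form a dense open subset of $\Flex(V)\cap\A^n$. At such a point the flex line is unique, because (a) fails. If $d>n$, its order of contact is exactly $n+1$, because (b) fails. If $d=n$, then \eqref{eq:taylor} vanishes identically along this line, which is therefore contained in $V$.
\end{proof}

\end{document}
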